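\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1.3in]{geometry}
\usepackage[linktocpage,colorlinks=true]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lie complexity and the average growth of factor complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lie complexity $L_{\bf w}(n)$ of a right-infinite word ${\bf w}$ counts the conjugacy classes of length $n$ that consist entirely of factors of ${\bf w}$. Bell and Shallit bounded $L_{\bf w}(n)-1$ by the increment $p_{\bf w}(n)-p_{\bf w}(n-1)$ of the factor complexity. We show that it is bounded by the average increment over $[m,n]$ for every $m\ge n/q$, where $q$ is the least prime factor of $n$, and that this range of $m$ is optimal.

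We then prove that $L_{\bf w}(n)\le 1+\frac85\,p_{\bf w}(n)/n$ for all ${\bf w}$ and $n$. When $n$ is a power of a prime $q$ we find the exact inequality, in which the constant is $1+1/q$. We show that the constant $3/2$, which is thus valid for all prime powers, fails in general.

Finally, we answer a question of Bell and Shallit by giving a pure morphic word of unbounded Lie complexity.
\end{abstract}

\keywords{Combinatorics on words, Lie complexity, factor complexity, Rauzy graphs, automatic sequences, morphic words.}
\subjclass[2020]{68R15, 11B85}

\maketitle
\tableofcontents

\section{Introduction}

Let ${\bf w}$ be a right-infinite word over a finite alphabet $\Sigma$, and write $p_{\bf w}(n)$ for the number of its factors of length $n$. Two finite words are \emph{conjugate} if one is a cyclic shift of the other, and we call a conjugacy class \emph{complete} if all of its members are factors of ${\bf w}$. The \emph{Lie complexity} $L_{\bf w}(n)$ is the number of complete classes of words of length $n$. It was introduced by Bell and Shallit \cite{BS}, whose main theorem is the inequality
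\begin{equation}\label{eq:BS}
L_{\bf w}(n)\le p_{\bf w}(n)-p_{\bf w}(n-1)+1 .
\end{equation}
If $p_{\bf w}(n)\le Kn$ for all $n\ge1$, then a theorem of Cassaigne \cite{Cass} bounds the right side, and so $L_{\bf w}$ is bounded. The bound obtained in this way is cubic in $K$.

The original proof of \eqref{eq:BS} is algebraic. De Luca and Fici \cite{DF} and Li \cite{Li} gave proofs using cycles in Rauzy graphs. Building on work with Brlek \cite{BL}, Li also showed that the right side of \eqref{eq:BS} bounds a larger count, in which the periods need not divide $n$. Bell \cite{Bell} extended the application of \eqref{eq:BS} to periodic words to the case of recurrent words.

In this paper we show that the single increment in \eqref{eq:BS} can be replaced by an average over a long interval. Our main theorem is the following, and \eqref{eq:BS} is its case $m=n-1$.

\begin{theorem}\label{thm:main1}
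Let $n\ge2$ and let $q$ be the least prime factor of $n$. For every right-infinite word ${\bf w}$ and every integer $m$ with $n/q\le m<n$,
$$L_{\bf w}(n)\le 1+\frac{p_{\bf w}(n)-p_{\bf w}(m)}{n-m}.$$
For each such $m$ and each positive value of $L_{\bf w}(n)$, equality holds for some word. For each $m$ with $0\le m<n/q$, the inequality fails for some binary word.
\end{theorem}

In particular, $L_{\bf w}(n)$ is controlled by $p_{\bf w}(n)/n$, however irregular the increments may be. Our second result concerns the constant in this relation.

\begin{theorem}\label{thm:main2}
Let ${\bf w}$ be a right-infinite word.
\begin{enumerate}
\item[(a)] For every $n\ge1$ we have $L_{\bf w}(n)\le 1+\dfrac85\cdot\dfrac{p_{\bf w}(n)}{n}$.
\item[(b)] If $n$ is odd, then $8/5$ may be replaced by $3/2$.
\item[(c)] If $n>1$ is a power of a prime $q$, then
$$L_{\bf w}(n)\le 1+\frac{(q+1)\,p_{\bf w}(n)-q-p_{\bf w}(1)}{qn}.$$
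For every such $n$, equality holds for a binary word with $L_{\bf w}(n)=n+1$.
\end{enumerate}
\end{theorem}

Thus $p_{\bf w}(n)\le Kn$ implies $L_{\bf w}(n)\le 1+8K/5$, over any alphabet and without an appeal to Cassaigne's theorem. The statement is reminiscent of the bound $16\,p_{\bf w}(n+\lfloor n/4\rfloor)/n$ of Allouche, Baake, Cassaigne, and Damanik \cite{ABCD} for the number of palindromes of length $n$ in an aperiodic word.

By parts (b) and (c), the constant $3/2$ works when $n$ is odd or a power of two, and it is optimal for powers of two. One might therefore expect it to work for all $n$. It does not, even if the additive constant is increased.

\begin{theorem}\label{thm:main3}
Let $b\ge 2$ be a power of two and let $n=24b$. There is a binary word ${\bf w}$ with
$$L_{\bf w}(n)\ge 27b+1\qquad\text{and}\qquad p_{\bf w}(n)\le \frac{1295b^2+4}{3}.$$
Hence an inequality $L_{\bf w}(n)\le \gamma\,p_{\bf w}(n)/n+C$ that holds for all ${\bf w}$ and $n$ must have $\gamma\ge 1944/1295>3/2$.
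\end{theorem}

So the best constant valid for all $n$ lies between $1.501$ and $1.6$. We do not determine its exact value.

Lastly, we consider automatic and morphic words. Part (a) below shows that the linear dependence on $K$ is already needed for automatic words. Part (b) answers \cite[Question 8.1]{BS}, which asks whether a morphic word can have unbounded Lie complexity.

\begin{theorem}\label{thm:main4}
\leavevmode
\begin{enumerate}
\item[(a)] For arbitrarily large $K$ there is a uniformly recurrent automatic binary word ${\bf w}$ such that $p_{\bf w}(n)\le Kn$ for all $n\ge1$ and $L_{\bf w}(n)\ge (3K-5)/2$ for infinitely many $n$.
\item[(b)] Every pure morphic word satisfies $L_{\bf w}(n)=O(n)$, and there is one with $L_{\bf w}(2r+2)\ge\lfloor r/5\rfloor$ for all $r\ge0$.
\end{enumerate}
\end{theorem}

The paper is arranged as follows. In \S\ref{sec:Lie} we recall Rauzy graphs and fix notation. In \S\ref{sec:graph} we show that the error in Theorem \ref{thm:main1} is governed by the cycles of an auxiliary graph, and we count these cycles. The upper bounds are deduced in \S\ref{sec:proof}. In \S\ref{sec:con} we construct the extremal words and prove Theorem \ref{thm:main3}, and in \S\ref{sec:aut} we prove Theorem \ref{thm:main4}. We end with a question in \S\ref{sec:Q}.

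\section{Lie complexity and Rauzy graphs}\label{sec:Lie}

A \emph{flow} on a finite directed graph $G$ is a real function on its edges. Its \emph{divergence} at a vertex is the outflow minus the inflow, and a \emph{circulation} is a flow whose divergence vanishes everywhere. The circulations form a vector space of dimension
$$\beta(G)=\#\text{edges}-\#\text{vertices}+\#\text{components},$$
where components are taken without regard to orientation. In particular, a flow on a forest is determined by its divergence. If $H$ is a subgraph of $G$, then $\beta(H)\le\beta(G)$.

For $i\ge0$, the \emph{Rauzy graph} $\Gamma_i$ of ${\bf w}$ has the factors of length $i$ as vertices and the factors of length $i+1$ as edges, each edge running from its prefix to its suffix. The word ${\bf w}$ traces a walk through all of $\Gamma_i$, and so
\begin{equation}\label{eq:rauzy}
\beta(\Gamma_i)=p_{\bf w}(i+1)-p_{\bf w}(i)+1.
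\end{equation}
We also recall that $p_{\bf w}$ is nondecreasing.

\begin{notation}\label{notn}
The following conventions are in force until the end of \S\ref{sec:proof}.
\begin{enumerate}
\item We fix ${\bf w}$ and $n\ge2$, and we write $p=p_{\bf w}$ and $\Z_n=\Z/n\Z$.
\item We let $\cC$ be the set of complete classes of length $n$ and put $L=\#\cC$.
\item For $c\in\cC$, we let $d_c$ be the number of words in $c$ and put $e_c=n/d_c$. Thus each word of $c$ is the $e_c$-th power of a primitive word of length $d_c$.
\item We let $\cE$ be the set of $c\in\cC$ with $e_c$ even and put $N=\#\cE$.
\item We regard a representative of $c$ as a map $x_c:\Z_n\to\Sigma$. Its periods form the subgroup $P_c=d_c\Z_n$, which has order $e_c$.
\item For $\theta\in\Z_n$ and $0\le i\le n$ we put $x_c[\theta;i]=x_c(\theta)\cdots x_c(\theta+i-1)$, and we let $F_i(c)=\{x_c[\theta;i]:\theta\in\Z_n\}$.
\end{enumerate}
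\end{notation}

Since $c$ is complete, $F_i(c)$ consists of factors of ${\bf w}$. For $i<n$, the sets $F_i(c)$ and $F_{i+1}(c)$ are the vertices and edges of a closed walk in $\Gamma_i$. Distinct classes are disjoint, and the words in the classes of $\cE$ are squares, which are determined by their first halves. Therefore
\begin{equation}\label{eq:own}
p(n)\ge\sum_{c\in\cC}d_c,\qquad\text{and, for even $n$,}\qquad p(n/2)\ge\sum_{c\in\cE}d_c .
\end{equation}

\begin{lemma}\label{lem:period}
Let $1\le m\le n$ and let $y\in F_m(c)$.
\begin{enumerate}
\item[(a)] If $d_c\le m$, then $\{\theta: x_c[\theta;m]=y\}$ is a single coset of $P_c$.
\item[(b)] If also $y\in F_m(c')$ with $c'\ne c$, then $n/\gcd(e_c,e_{c'})>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map $\Z_n\to\Sigma$ with a given period $d\le m$ is determined by $m$ consecutive values. For (a), apply this to the shifts of $x_c$. For (b), apply it to shifts of $x_c$ and $x_{c'}$, which both have period $n/\gcd(e_c,e_{c'})$.
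\end{proof}

The next lemma is a special case of Li's bound on the extended Lie complexity \cite{Li}, and the argument goes back to Brlek and Li \cite{BL}. We include a proof for completeness.

\begin{lemma}\label{lem:Li}
For $0\le i<n$ we have $\#\{c\in\cC: d_c\le i+1\}\le p(i+1)-p(i)+1$.
\end{lemma}

\begin{proof}
For each class $c$ that is counted, let $u_c$ be the Lyndon conjugate of its primitive root. A Lyndon word is unbordered, so $u_c$ has no period smaller than $d_c$. The prefix of $u_c^\omega$ of length $i+1$ begins with $u_c$. It therefore lies in $F_{i+1}(c)$ but not in $F_{i+1}(c')$ for any $c'\neq c$ with $d_{c'}\le d_c$. Hence the closed walks of these classes give linearly independent circulations on $\Gamma_i$, and \eqref{eq:rauzy} applies.
\end{proof}

\begin{remark}
Summing Lemma \ref{lem:Li} over $i$ and adding the first inequality in \eqref{eq:own} already gives $L\le 1+2p(n)/n$. Theorem \ref{thm:main1} cannot be obtained by such a summation, because the lemma counts a primitive class only when $i=n-1$.
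\end{remark}

\section{A graph-theoretic interpretation of the error}\label{sec:graph}

Fix $m$ with $1\le m<n$. We first choose the representatives $x_c$ so that they overlap as much as possible.

For $m\le i<n$, let $G_i$ be the graph on $\cC$ in which distinct classes $c,c'$ are adjacent when $F_i(c)\cap F_i(c')\neq\emptyset$, and let $\kappa_i$ be its number of components. Since $G_{n-1}\subseteq\cdots\subseteq G_m$, we can choose forests
$$T_{n-1}\subseteq\cdots\subseteq T_m=:T$$
such that $T_i$ is a maximal spanning forest of $G_i$. Then $T_i$ has $L-\kappa_i$ edges. For an edge $\epsilon$ of $T$, let $\ell(\epsilon)$ be the largest $i<n$ with $\epsilon\in T_i$. Counting the pairs $(\epsilon,i)$ with $\epsilon\in T_i$ gives
\begin{equation}\label{eq:forest}
\sum_{\epsilon}\bigl(\ell(\epsilon)-m+1\bigr)=\sum_{i=m}^{n-1}(L-\kappa_i).
\end{equation}

Root each component of $T$ and rotate the representatives one at a time, moving away from the root. In this way we arrange that, for each edge $\epsilon=cc'$, the maps $x_c$ and $x_{c'}$ agree at $\ell(\epsilon)$ consecutive positions. We say that $\epsilon$ is \emph{open at} $\theta$ if $x_c[\theta;m]=x_{c'}[\theta;m]$. Each edge $\epsilon$ is open for at least $\ell(\epsilon)-m+1$ values of $\theta$.

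We now define a graph $X_m$ on the vertex set $\cC\times\Z_n$. It has two kinds of edges.
\begin{itemize}
\item For each $\theta$ and each edge $cc'$ of $T$ that is open at $\theta$, a \emph{horizontal} edge joins $(c,\theta)$ to $(c',\theta)$.
\item For each $c$ and each coset $\Theta$ of $P_c$, the $e_c$ vertices $(c,\theta)$ with $\theta\in\Theta$ are joined by a path of $e_c-1$ \emph{vertical} edges.
\end{itemize}
We fix an orientation of $T$, which orients the horizontal edges, and we orient the vertical edges arbitrarily. The \emph{label} of $(c,\theta)$ is the word $x_c[\theta;m]$. Adjacent vertices have the same label.

\begin{proposition}\label{prop:key}
We have $p(n)-p(m)\ge (n-m)(L-1)-\beta(X_m)$.
\end{proposition}

\begin{proof}
Let $h(i)=\#\bigcup_{c}F_i(c)$, so that $h(n)=\sum_c d_c$. For $m\le i<n$, the union of the closed walks of the classes is a subgraph of $\Gamma_i$ with $h(i)$ vertices, $h(i+1)$ edges and $\kappa_i$ components. By \eqref{eq:rauzy},
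$$p(i+1)-p(i)\ge h(i+1)-h(i)+\kappa_i-1 .$$
Summing over $i$ gives
\begin{equation}\label{eq:step1}
p(n)-p(m)\ge\sum_c d_c-h(m)+\sum_{i=m}^{n-1}(\kappa_i-1).
\end{equation}

The graph $X_m$ has $nL$ vertices and $\sum_c(n-d_c)$ vertical edges. By \eqref{eq:forest} it has at least $\sum_i(L-\kappa_i)$ horizontal edges. There are $h(m)$ different labels, and the label is constant on each component. Hence
$$h(m)\le\#\text{components of }X_m\le\sum_c d_c-\sum_{i=m}^{n-1}(L-\kappa_i)+\beta(X_m).$$
Substituting this into \eqref{eq:step1} proves the proposition.
\end{proof}

It remains to bound $\beta(X_m)$. The following lemma is where the divisors of $n$ enter.

\begin{lemma}\label{lem:coprime}
Let $Q_1,\dots,Q_r$ be subgroups of a finite cyclic group, of pairwise coprime orders. For each $j$, let $\phi_j$ be a real function on the group that is supported on one coset of $Q_j$ and whose values sum to zero. If $\phi_1+\cdots+\phi_r=0$, then every $\phi_j$ is zero.
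\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\phi_1$. Let $a$ lie in the coset that supports $\phi_1$, and put $Q=Q_2+\cdots+Q_r$. We sum the identity over $a+Q$. For $j\ge2$, the coset supporting $\phi_j$ is contained in $a+Q$ or disjoint from it, so $\phi_j$ contributes zero. The orders of $Q$ and $Q_1$ are coprime, so $a+Q$ meets $a+Q_1$ only in $a$. Therefore $\phi_1(a)=0$.
\end{proof}

\begin{proposition}\label{prop:beta}
\leavevmode
\begin{enumerate}
\item[(a)] If every proper divisor of $n$ is at most $m$, then $\beta(X_m)=0$.
\item[(b)] Suppose that $n$ is even, that $m\le n/2$, and that every divisor of $n$ smaller than $n/2$ is at most $m$. Then
$$\beta(X_m)\le (n/2-m)\max(N-1,0).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be a circulation on $X_m$, and let $\phi_c(\theta)$ be the divergence of its horizontal part at $(c,\theta)$. The vertical part then has divergence $-\phi_c(\theta)$. Horizontal edges preserve $\theta$, and vertical edges stay within a coset of $P_c$. Consequently:
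\begin{enumerate}
\item[(i)] $\sum_c\phi_c(\theta)=0$ for every $\theta$;
\item[(ii)] $\phi_c$ sums to zero on every coset of $P_c$.
\end{enumerate}
The horizontal edges form a forest and so do the vertical edges. Thus $f$ is determined by the functions $\phi_c$. Moreover, $f$ is a sum of circulations that are each supported on the vertices with a single label.

(a) We may assume that $f$ is supported on the vertices with label $y$. If $e_c=1$ then $\phi_c=0$ by (ii), and clearly $\phi_c=0$ if $y\notin F_m(c)$. Every remaining class has $d_c\le m$, so $\phi_c$ is supported on one coset of $P_c$ by Lemma \ref{lem:period}(a). By Lemma \ref{lem:period}(b), the orders $e_c$ of these subgroups are pairwise coprime. Now (i), (ii) and Lemma \ref{lem:coprime} show that every $\phi_c$ vanishes, and so $f=0$.

(b) We claim that every circulation satisfies
\begin{equation}\label{eq:anti}
\phi_c(\theta+n/2)=-\phi_c(\theta)\ \text{ for all }c,\qquad \phi_c=0\ \text{ for }c\notin\cE .
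\end{equation}
These conditions are linear, so we may again assume that $f$ is supported on the vertices with label $y$. Define $\bar\phi_c$ on $\Z_{n/2}$ by $\bar\phi_c(\theta)=\phi_c(\theta)+\phi_c(\theta+n/2)$. Then $\sum_c\bar\phi_c=0$ by (i). If $e_c\le2$, then $\bar\phi_c=0$ by (ii).

Consider the classes with $e_c\ge3$ and $y\in F_m(c)$. They have $d_c\le m$, so $\phi_c$ is supported on one coset of $P_c$. Hence $\bar\phi_c$ has sum zero and is supported on one coset of the image of $P_c$ in $\Z_{n/2}$. This image has order $e_c$ if $e_c$ is odd, and order $e_c/2$ if $e_c$ is even. By Lemma \ref{lem:period}(b), any two of these classes have $\gcd(e_c,e_{c'})\le2$, so the images have pairwise coprime orders. Lemma \ref{lem:coprime} now gives $\bar\phi_c=0$ for all $c$. If $e_c$ is odd, then reduction modulo $n/2$ is injective on each coset of $P_c$, and so $\phi_c=0$. (For $e_c=1$ this is immediate from (ii).) This proves \eqref{eq:anti}.

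Now let $f$ be any circulation. Let $f_\theta$ be the flow on $T$ given by the horizontal edges at $\theta$, extended by zero on the edges that are not open at $\theta$. Its divergence at $c$ is $\phi_c(\theta)$. Since $T$ is a forest, \eqref{eq:anti} shows that $f_{\theta+n/2}=-f_\theta$. It also shows that $f_\theta$ lies in the space $A$ of flows on $T$ whose divergence vanishes outside $\cE$. A divergence has sum zero and determines its flow, so $\dim A\le\max(N-1,0)$.

Choose a set $B$ of $\dim A$ edges of $T$ such that restriction to $B$ is injective on $A$. Then $f$ is determined by the numbers $f_\theta(\epsilon)$ with $\epsilon\in B$ and $0\le\theta<n/2$. Such a number is zero unless $\epsilon$ is open at both $\theta$ and $\theta+n/2$. The representatives at the two ends of $\epsilon$ differ at some position $j$. If $\epsilon$ is open at both places, then $j$ is not congruent modulo $n/2$ to any of $\theta,\dots,\theta+m-1$. This leaves $n/2-m$ values of $\theta$ for each $\epsilon\in B$, and the bound follows.
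\end{proof}

\section{Proof of the upper bounds}\label{sec:proof}

The statements about equality and failure in Theorems \ref{thm:main1} and \ref{thm:main2} are proved in \S\ref{sec:con}. Here we prove the inequalities.

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main1}]
The largest proper divisor of $n$ is $n/q$. So for $n/q\le m<n$, Propositions \ref{prop:key} and \ref{prop:beta}(a) give
$$p(n)-p(m)\ge(n-m)(L-1).\qedhere$$
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:main2}]
The case $n=1$ is trivial, since $L_{\bf w}(1)=p_{\bf w}(1)$. For odd $n\ge3$, Theorem \ref{thm:main1} with $m=n/q\le n/3$ proves (b).

For (c), write $n=q^J$. For $0\le j\le J$, let $N_j$ be the number of $c\in\cC$ with $d_c\mid q^j$. The prefixes of length $q^j$ of the words in such a class form a complete class, and different $c$ give different classes. Thus $L_{\bf w}(q^j)\ge N_j$, and in particular $p(1)\ge N_0$. We apply Theorem \ref{thm:main1} at length $q^j$ with $m=q^{j-1}$, sum over $j$, and multiply by $q$. This gives
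$$q\,p(n)\ge q\,p(1)+\sum_{j=1}^{J}(q^{j+1}-q^{j})(N_j-1).$$
On the other hand, $n-d_c$ is the sum of $q^{j+1}-q^j$ over those $j<J$ with $d_c\mid q^j$. So \eqref{eq:own} gives
$$p(n)\ge\sum_c d_c=n(L-1)+1-\sum_{j=0}^{J-1}(q^{j+1}-q^j)(N_j-1).$$
When we add these inequalities, the terms with $0<j<J$ cancel. Using $N_J=L$ and $N_0\le p(1)$, we obtain
$$(q+1)\,p(n)\ge qn(L-1)+q+p(1),$$
which is (c).

By (b) and (c), it remains to prove (a) for even $n\ge4$, and we may assume that $L\ge1$. Put $m=\lfloor n/3\rfloor$, which satisfies the hypotheses of Proposition \ref{prop:beta}(b). If $N=0$, then $\beta(X_m)=0$, and Proposition \ref{prop:key} gives $p(n)\ge\frac23n(L-1)$, which suffices.

Suppose that $N\ge1$. Propositions \ref{prop:key} and \ref{prop:beta}(b) give
$$p(n)-p(m)\ge\frac n2(L-1)+\Bigl(\frac n2-m\Bigr)(L-N)\ge\frac n2(L-1)+\frac n6(L-N).$$
Theorem \ref{thm:main1} gives $p(n)-p(n/2)\ge\frac n2(L-1)$. Adding three times the first inequality to the second, we find that
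\begin{equation}\label{eq:comb}
4p(n)\ge 2n(L-1)+\frac n2(L-N)+p(n/2)+3p(m).
\end{equation}

Let $\cE'$ be obtained from $\cE$ by removing one class with $d_c$ least. By Lemma \ref{lem:Li} and the monotonicity of $p$,
$$p(i+1)-p(i)\ge\#\{c\in\cE':d_c\le i+1\}\qquad(0\le i<m).$$
Summing over $i$ and using $m+1\ge n/3$ gives $p(m)\ge\sum_{c\in\cE'}\max(n/3-d_c,0)$. Together with \eqref{eq:own}, this yields
$$p(n/2)+3p(m)\ge\sum_{c\in\cE'}\bigl(d_c+\max(n-3d_c,0)\bigr).$$
A class in $\cE$ has $d_c=n/2$ or $d_c\le n/4$, and in both cases its term is at least $n/2$. The sum is therefore at least $\frac n2(N-1)$. Now \eqref{eq:comb} becomes $4p(n)\ge\frac52n(L-1)$, which is (a).
\end{proof}

\section{Constructions}\label{sec:con}

We work in the de Bruijn graph whose vertices are the words of length $n-1$ and whose edges are the words of length $n$, where $n\ge2$. Each conjugacy class of length $n$ is the edge set of a closed walk, which we call its \emph{cycle}. A walk in this graph spells a word whose factors of length $n$ are the edges traversed. Part (a) of the next lemma is the classical joining of cycles.

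\begin{lemma}\label{lem:join}
\leavevmode
\begin{enumerate}
\item[(a)] Let $x_0,\dots,x_r$ be pairwise non-conjugate words of length $n$, each of which, apart from $x_0$, differs from an earlier one in exactly one position. Then the union of their cycles has an Eulerian circuit. Hence there is a periodic word $u^\omega$ whose factors of length $n$ are exactly the conjugates of the $x_k$, and $|u|$ is the number of these conjugates.
\item[(b)] Let $x,x'$ have length $n$, and suppose that $x^\omega$ and $(x')^\omega$ have a common factor of length $\ell<n$. Then there is a walk with $n-1-\ell$ edges from the cycle of $x$ to the cycle of $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If two words differ in one position, rotate them so that this position is last. Their common prefix is then a vertex of both cycles. So the union is connected, and every vertex has equal indegree and outdegree.

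(b) Extend the common factor $y$ to a factor $sy$ of $x^\omega$ and to a factor $ys'$ of $(x')^\omega$, both of length $n-1$. The word $sys'$ spells the required walk.
\end{proof}

The following two examples complete the proof of Theorem \ref{thm:main1}.

\begin{example}
Apply Lemma \ref{lem:join}(a) to $0^n$ and the words $a0^{n-1}$ with $a\in\{1,\dots,r\}$, where $r\ge0$. The resulting word has $L_{\bf w}(n)=r+1$ and $p_{\bf w}(m)=rm+1$ for $0\le m\le n$. So equality holds in Theorem \ref{thm:main1} for every $m$.
\end{example}

\begin{example}
Let $d=n/q$, and apply Lemma \ref{lem:join}(a) to the words $(10^{d-1})^k0^{n-kd}$ with $0\le k\le q$. Then $L_{\bf w}(n)=q+1$ and $p_{\bf w}(n)\le 1+(q-1)n+d$. For $m<d$, all binary words of length $m$ with at most one $1$ are factors, so $p_{\bf w}(m)\ge m+1$. Hence
$$p_{\bf w}(n)-p_{\bf w}(m)\le q(n-m)-(q-1)(d-m)<(n-m)\bigl(L_{\bf w}(n)-1\bigr).$$
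\end{example}

The equality case of Theorem \ref{thm:main2}(c) comes from the digit-reversal ordering of van der Corput.

\begin{example}\label{ex:ruler}
Let $b=q^J$ with $q$ prime and $J\ge1$. For $0\le i<b$, let $\operatorname{rev}(i)$ be the integer obtained by reversing the $J$ digits of $i$ in base $q$. For $0\le k\le b$, let $R_k$ be the binary word of length $b$, indexed from $0$, that has a $1$ in position $i$ exactly when $\operatorname{rev}(i)<k$. For instance, when $b=4$ these words are $0000$, $1000$, $1010$, $1110$ and $1111$. The word $R_k$ has $k$ ones, and $R_{k+1}$ differs from it in one position.

If $q^a$ divides $k$ and $a\le J$, then the condition $\operatorname{rev}(i)<k$ does not depend on the $a$ leading digits of $i$, so $R_k$ is a $q^a$-th power. Conversely, if $R_k$ is an $e$-th power, then $e$ divides both $k$ and $b$. Thus $R_k$ has $b/\gcd(k,b)$ conjugates, and the total number of conjugates is
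\begin{equation}\label{eq:total}
\sum_{k=0}^{b}\frac{b}{\gcd(k,b)}=2+\sum_{j=1}^J q^j(q^j-q^{j-1})=\frac{qb^2+q+2}{q+1}.
\end{equation}
Lemma \ref{lem:join}(a) gives a periodic binary word with exactly this many factors of length $b$, and with Lie complexity $b+1$ at that length. This is equality in Theorem \ref{thm:main2}(c).
\end{example}

For Theorem \ref{thm:main3} we combine Example \ref{ex:ruler} with one explicit finite word.

\begin{lemma}\label{lem:z}
There is a finite binary word $z$, beginning with $0^{24}$ and ending with $1^{24}$, that has at most $431$ non-constant factors of length $24$ and contains all conjugates of $26$ pairwise non-conjugate, non-constant words of length $24$.
\end{lemma}

\begin{proof}
We identify a binary word of length $24$ with the set of positions of its ones in $\Z_{24}$. Let $\mathcal{A}$ consist of the following thirteen sets.
\begin{itemize}
\item The sets of the first $k$ terms of $0,12,6,18,3,15,9,21$, for $0\le k\le 8$. They have $1,24,12,24,6,24,12,24,3$ conjugates, respectively.
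\item The sets of the first $k$ terms of $0,12,4,16,8,20$, for $3\le k\le6$. They have $24,12,24,4$ conjugates, respectively.
\end{itemize}
These sets have $194$ conjugates in all. Put $g=\{0,4,12\}\in\mathcal{A}$ and $t=\{4,12,20\}$. The set $t$ has $8$ conjugates.

In the first list all differences are multiples of $3$. Each set in the second list has two elements at distance $4$. The set $t$ has neither property. Since the sets within each list have different sizes, these fourteen words are pairwise non-conjugate. Each has at most $8$ ones. So, together with their complements, which we denote by a bar, they give $28$ distinct classes. Two of these are the classes of $0^{24}$ and $1^{24}$.

By Lemma \ref{lem:join}(a), the cycles of $\mathcal{A}$ form a strongly connected graph, as do those of $\bar{\mathcal{A}}$. The words $g$ and $t$ agree at the $19$ positions $1,\dots,19$. So Lemma \ref{lem:join}(b) gives walks with $4$ edges from the cycle of $g$ to that of $t$, and from the cycle of $\bar t$ to that of $\bar g$. Both $t^\omega$ and $\bar t^{\,\omega}$ contain $01$, which gives a walk with $21$ edges from the cycle of $t$ to that of $\bar t$.

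Now begin with the edge $0^{24}$ and traverse all the cycles of $\mathcal{A}$. Use the three connecting walks to traverse in turn the cycle of $t$, the cycle of $\bar t$, and all the cycles of $\bar{\mathcal{A}}$. End with the edge $1^{24}$. This walk uses at most $2(194+8+4)+21=433$ distinct edges, two of which are constant words. We let $z$ be the word that it spells.
\end{proof}

Let $\sigma$ be a binary morphism such that $\sigma(0)$ and $\sigma(1)$ have the same length $b$ and differ in exactly one position. We call the copies of this position in a word $\sigma(v)$ \emph{free}. They occur once in each block of length $b$. We use two observations about such morphisms.
\begin{enumerate}
\item[(F1)] A factor of $\sigma(v)$ of a given length is determined by its starting position modulo $b$ and by the factor of $v$ that is encoded at its free positions.
\item[(F2)] If every conjugate of $u$ occurs in $v$ with a letter on either side, then every conjugate of $\sigma(u)$ occurs in $\sigma(v)$.
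\end{enumerate}
The first holds because the other letters depend only on their positions modulo $b$. For the second, a conjugate of $\sigma(u)$ has exactly $|u|$ free positions, and they encode a conjugate $u'$ of $u$. So it occurs in $\sigma(au'a')$ for any letters $a$ and $a'$.

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Take $R_0,\dots,R_b$ from Example \ref{ex:ruler} with $q=2$, and take $z$ from Lemma \ref{lem:z}. For $0\le k<b$, define $\sigma_k$ by $\sigma_k(0)=R_k$ and $\sigma_k(1)=R_{k+1}$. Let
$${\bf w}=\sigma_0(z)\,\sigma_1(z)\cdots\sigma_{b-1}(z)\,1^\omega .$$
The word $R_{k+1}^{24}$ appears on both sides of the right end of $\sigma_k(z)$. So a factor of length $n=24b$ either is a conjugate of some $R_k^{24}$, or lies in some $\sigma_k(z)$ with its $24$ free positions encoding a non-constant factor of $z$. By (F1) and \eqref{eq:total},
$$p_{\bf w}(n)\le \frac{2b^2+4}{3}+b\cdot b\cdot431=\frac{1295b^2+4}{3}.$$

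The $b+1$ classes of the words $R_k^{24}$ are complete: the two with $k=0$ and $k=b$ are constant, and $R_k^{48}$ is a factor for the other $k$. If $u$ is one of the $26$ words of Lemma \ref{lem:z}, then no conjugate of $u$ is a prefix or a suffix of $z$. So the class of $\sigma_k(u)$ is complete by (F2).

All these classes are distinct. Indeed, $R_k^{24}$ has $24k$ ones, whereas the number of ones in $\sigma_k(u)$ lies strictly between $24k$ and $24(k+1)$. Moreover, the free positions form the only residue class modulo $b$ on which $\sigma_k(u)$ is not constant. A rotation carrying $\sigma_k(u)$ to $\sigma_k(u')$ is therefore by a multiple of $b$, which forces $u$ and $u'$ to be conjugate. Thus $L_{\bf w}(n)\ge (b+1)+26b$.

The last assertion of the theorem follows on letting $b\to\infty$, since $27\cdot24\cdot3=1944$.
\end{proof}

\section{Automatic and morphic words}\label{sec:aut}

\begin{proof}[Proof of Theorem \ref{thm:main4}(a)]
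Let $b=2^J\ge2$, and let ${\bf u}=u^\omega$ be the periodic word of Example \ref{ex:ruler}, chosen to begin with $0$. Thus $|u|=(2b^2+4)/3$. We first show that
\begin{equation}\label{eq:u}
p_{\bf u}(m)\le\tfrac23bm+\tfrac43\qquad(m\ge1).
\end{equation}
For $m\ge b$ this follows from $p_{\bf u}(m)\le|u|$. For $1\le a\le J$, the $2^a+1$ words $R_k$ with $2^{J-a}\mid k$ are powers of words of length $2^a$, so $L_{\bf u}(2^a)\ge2^a+1$. Theorem \ref{thm:main1} then gives
$$p_{\bf u}(m)\le p_{\bf u}(2^a)-2^a(2^a-m)\qquad(2^{a-1}\le m\le 2^a).$$
Taking $m=2^{a-1}$ and inducting downward from $a=J$, we get $p_{\bf u}(2^a)\le(2\cdot4^a+4)/3$. So for $m$ in the range above,
$$p_{\bf u}(m)\le 2^am-\tfrac13\cdot4^a+\tfrac43\le\tfrac23\cdot2^am+\tfrac43,$$
and \eqref{eq:u} follows.

Let $M=2|u|$, and let $v$ be the word $uu$ with its last letter removed. Define $\sigma(0)=v0$ and $\sigma(1)=v1$. The morphism $\sigma$ is primitive and $M$-uniform, so its fixed point ${\bf w}$ is uniformly recurrent and $M$-automatic. Put $K=(2b+7)/3$.

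We prove that $p_{\bf w}(m)\le Km$ by induction on $m\ge1$. The words ${\bf w}$ and ${\bf u}$ differ only at free positions. If $m\le M$, then a factor of length $m$ contains at most one free position. So $p_{\bf w}(m)\le p_{\bf u}(m)+m\le Km$ by \eqref{eq:u}. Suppose that $m>M$, and let $m_r$ be the number of free positions in a factor of length $m$ that starts at a position congruent to $r$ modulo $M$. Then $1\le m_r<m$ and $\sum_r m_r=m$. By (F1),
$$p_{\bf w}(m)\le\sum_{r=0}^{M-1}p_{\bf w}(m_r)\le Km .$$

Since $|u|\ge b$, the word $v$ contains every conjugate of every $R_k$. As ${\bf w}$ is recurrent, (F2) shows that the class of $\sigma^j(R_k)$ is complete for all $j\ge0$. For fixed $j$, these $b+1$ words have different numbers of ones. Hence $L_{\bf w}(bM^j)\ge b+1=(3K-5)/2$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main4}(b)]
A pure morphic word has $p_{\bf w}(n)=O(n^2)$ (see \cite{Pan}), so Theorem \ref{thm:main2}(a) gives $L_{\bf w}(n)=O(n)$.

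For the lower bound, let ${\bf w}=\psi^\omega(\mathtt{s})$, where $\psi$ fixes $\mathtt{a}$ and $\mathtt{b}$ and
$$\mathtt{s}\mapsto\mathtt{scxycdyxd},\quad \mathtt{x}\mapsto\mathtt{bxa},\quad \mathtt{y}\mapsto\mathtt{ayb},\quad \mathtt{c}\mapsto\mathtt{bbcbb},\quad \mathtt{d}\mapsto\mathtt{aadaa}.$$
For all $i,j\ge0$, the words $\psi^i(\mathtt{cxyc})$ and $\psi^j(\mathtt{dyxd})$ are factors of ${\bf w}$. They contain, respectively,
$$\mathtt{b}^{3i}\,\mathtt{x}\,\mathtt{a}^{2i}\,\mathtt{y}\,\mathtt{b}^{3i}\qquad\text{and}\qquad\mathtt{a}^{3j}\,\mathtt{y}\,\mathtt{b}^{2j}\,\mathtt{x}\,\mathtt{a}^{3j}.$$
Every conjugate of $\mathtt{x}\mathtt{a}^{2i}\mathtt{y}\mathtt{b}^{2j}$ has the form $\mathtt{b}^{k}\mathtt{x}\mathtt{a}^{2i}\mathtt{y}\mathtt{b}^{2j-k}$ or $\mathtt{a}^{k}\mathtt{y}\mathtt{b}^{2j}\mathtt{x}\mathtt{a}^{2i-k}$. So its class is complete whenever $2j\le3i$ and $2i\le3j$. If $i+j=r$, these conditions say that $2r/5\le i\le3r/5$, and at least $\lfloor r/5\rfloor$ integers $i$ satisfy them. The corresponding words have length $2r+2$ and contain different numbers of $\mathtt{a}$'s, so their classes are distinct.
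\end{proof}

\section{Concluding remarks}\label{sec:Q}

Theorem \ref{thm:main1} and Theorem \ref{thm:main2}(c) are exact, but a gap remains for general $n$. Let $\gamma^*$ be the infimum of the numbers $\gamma$ for which some constant $C$ makes $L_{\bf w}(n)\le\gamma\,p_{\bf w}(n)/n+C$ true for all ${\bf w}$ and $n$. We have shown that
$$\frac32<\frac{1944}{1295}\le\gamma^*\le\frac85 .$$
The construction for the lower bound uses squares and cubes of the same length, and so it needs $n$ to be divisible by $6$.

\begin{question}
What is the value of $\gamma^*$? Does the constant $3/2$ suffice whenever $n$ is not divisible by $6$?
\end{question}

\end{document}
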